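\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\St}{\mathbb{S}^2}
\newcommand{\M}{\mathcal{M}}
\newcommand{\m}{\boldsymbol{m}}
\newcommand{\n}{\boldsymbol{n}}
\newcommand{\va}{\boldsymbol{a}}
\newcommand{\vb}{\boldsymbol{b}}
\newcommand{\vt}{\boldsymbol{\tau}}
\newcommand{\vf}{\boldsymbol{f}}
\newcommand{\vp}{\boldsymbol{\varphi}}
\newcommand{\ein}{\boldsymbol{\hat{e}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\DeclareMathOperator{\re}{Re}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step~#1} (#2):}

\begin{document}

\title[Existence and compactness of chiral skyrmions]{A short proof of existence and
compactness for chiral skyrmions near the conformal limit}
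\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D\"oring and Melcher proved that the Dirichlet energy of maps from $\R^2$ to $\St$,
perturbed by a small helicity term and a small potential, has minimizers of degree $-1$,
and that almost minimizers converge strongly to a harmonic map as the perturbation tends
to zero. We derive both theorems from one elementary observation: a map of negative degree
covers almost the whole sphere on a single square, whose size is controlled by the energy.
The argument needs no concentration-compactness, no cutting and gluing of maps, and no
analysis of a radial profile. It also extends the convergence theorem to the quartic
potential.
\end{abstract}

\maketitle

\section{Introduction and main results}

A planar chiral magnet is described by a field $\m\colon\R^2\to\St$ with energy
\[
E_\eps(\m)=D(\m)+\eps\bigl(H(\m)+V(\m)\bigr),\qquad \eps>0.
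\]
The exchange energy, the helicity and the potential are
\begin{gather*}
D(\m)=\frac12\int_{\R^2}|\nabla\m|^2\,dx,\qquad
H(\m)=\int_{\R^2}(\m-\ein_3)\cdot\nabla\times\m\,dx,\\
V(\m)=\frac1{2^p}\int_{\R^2}|\m-\ein_3|^p\,dx,\qquad 2\le p\le4.
\end{gather*}
All three are finite on $\M=\{\m\in H^1_{\rm loc}(\R^2;\St):D(\m)+V(\m)<\infty\}$.
Chiral skyrmions are minimizers of $E_\eps$ among the fields in $\M$ whose degree
\[
Q(\m)=\frac1{4\pi}\int_{\R^2}\omega(\m)\,dx\in\Z,\qquad
\omega(\m)=\m\cdot(\del_1\m\times\del_2\m),
\]
is $-1$. The difficulty in finding them is that a weak limit may lose the degree, by
concentration, by spreading, or by splitting into distant pieces.

We identify $x\in\R^2$ with $z\in\C$ and put
\[
\Phi(x)=\frac{(-2x_2,\;2x_1,\;|x|^2-1)}{1+|x|^2},\qquad
\mathcal C=\Bigl\{\Phi\Bigl(\frac{\,\cdot-z_0}{\lambda}\Bigr):
z_0\in\C,\ \lambda\in\C\setminus\{0\}\Bigr\}.
\]
The class $\mathcal C$ consists of the maps with $D=4\pi$, $Q=-1$ and limit $\ein_3$ at
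infinity. For $p>2$ let $\m_*(x)=\Phi\bigl(x/(2(p-2))\bigr)$. The purpose of this note is
a short proof of the following two results of D\"oring and Melcher
\cite[Theorems~1 and~2]{DM}.

\begin{theorem}[Existence of minimizers]\label{thm:1}
Let $2\le p\le4$ and $0<\eps\le\frac14$. Then $E_\eps$ has a continuous minimizer
$\m_\eps$ in $\{\m\in\M:Q(\m)=-1\}$, and
\begin{equation}\label{eq:bounds}
4\pi(1-4\eps)\le E_\eps(\m_\eps)\le4\pi\bigl(1-2(p-2)\eps\bigr).
\end{equation}
If $p=2$, then
$E_\eps(\m_\eps)\le4\pi\bigl(1-(4+o(1))\frac{\eps}{|\ln\eps|}\bigr)$ as $\eps\to0$.
If $p=4$ and $\eps<\frac14$, the minimizers are exactly the solutions in $\mathcal C$ of
\begin{equation}\label{eq:bog}
\mathcal D_1\m+\m\times\mathcal D_2\m=0,\qquad
\mathcal D_i\m=\del_i\m-\tfrac12\,\ein_i\times\m,
\end{equation}
namely the translates of $\m_*$.
\end{theorem}

\begin{theorem}[Compactness of almost minimizers]\label{thm:2}
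Let $2<p\le4$ and $C_0>0$. For small $\eps>0$, let $\m_\eps\in\M$ satisfy
$Q(\m_\eps)=-1$ and $E_\eps(\m_\eps)\le4\pi-C_0\eps$.
\begin{enumerate}
\item Every sequence $\eps\to0$ has a subsequence along which, after translations,
\[
\nabla\m_\eps\to\nabla\m_0\ \text{ in }L^2(\R^2),\qquad
\ein_3\cdot(\m_\eps-\m_0)\rightharpoonup0\ \text{ in }L^{p/2}(\R^2)
\]
for some $\m_0\in\mathcal C$.
\item The minimum of $H+V$ over $\mathcal C$ is $\mu=-8\pi(p-2)$, and it is attained only
at the translates of $\m_*$. If $E_\eps(\m_\eps)\le4\pi+\mu\eps+o(\eps)$, then after
translations the whole family satisfies
\[
\nabla\m_\eps\to\nabla\m_*\ \text{ in }L^2(\R^2),\qquad
\ein_3\cdot(\m_\eps-\m_*)\to0\ \text{ in }L^{p/2}(\R^2),
\]
and $\eps^{-1}\bigl(E_\eps(\m_\eps)-4\pi\bigr)\to\mu$.
\end{enumerate}
\end{theorem}

In \cite{DM}, Theorem~\ref{thm:1} is stated for $\eps\ll1$ and Theorem~\ref{thm:2} for
$p<4$. The characterization by \eqref{eq:bog} has to be read within $\mathcal C$, since
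that equation has further solutions of degree $-1$ which are not minimizers \cite{BRS}; we
give one after the proof of Theorem~\ref{thm:1}. The result of \cite{DM} on
Landau-Lifshitz-Gilbert dynamics is not treated here.

Existence for $p=2$ is due to Melcher \cite{Mel}. His proof and that of \cite{DM} use
Lions' concentration-compactness principle \cite{Lions}, in the manner of Lin and Yang
\cite{LY}. In \cite{DM}, vanishing is excluded by a covering estimate for the helicity,
which fails at $p=4$. Dichotomy is excluded by cutting the map into two sphere-valued maps
and comparing their degrees and energies. Later work on the conformal limit of related
models \cite{BMS,DIL} relies on quantitative rigidity of M\"obius maps. Recently Duan
\cite{Duan}, Di~Fratta, Muratov, Simon and Slastikov \cite{DMSS}, and Li \cite{Li} have
obtained existence by calibration, for Zeeman and anisotropy potentials. These papers also
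prove uniqueness and symmetry, and for $p=2$ they allow larger $\eps$ than we do. They
require the construction and a fine study of a radial profile, and their potentials do not
include the exponents $2<p<4$. For $p=4$, uniqueness of the minimizer was proved in
\cite{IMRS}.

Our proof rests on two remarks. First, the hypotheses of both theorems place the maps in
a sublevel set $\{E_{1/4}\le c\}$, $c<4\pi$, of one fixed functional, which is a sum of
nonnegative terms. Second, some connected component of $\{m_3<1-2\delta\}$ covers all of
the sphere except for a small cap, and connectedness bounds its diameter. Once this
component is moved to the origin, a single passage to the limit shows that the degree is
preserved.

The completion of the square that we use comes from \cite{Mel,DM}, and its stereographic
form from \cite{BRS}. Subtracting a topological term from the energy before taking a weak
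limit goes back to Brezis and Coron \cite{BC83} and is also used in \cite{Mel,DM}.
Assigning degrees to components of level sets is familiar from Ginzburg-Landau theory
\cite{San}. What we add is Lemma~\ref{lem:square} and its use in
Proposition~\ref{prop:compact}.

\subsection*{Outline of the paper}
Section~\ref{sec:bounds} contains the energy identity and the test maps. In
Section~\ref{sec:compact} we state the compactness result, deduce both theorems from it,
and then prove it. The Appendix recalls how to smooth maps in $\M$.

\subsection*{Notation and preliminaries}
Integrals without a domain are over $\R^2$, and $\|\cdot\|$ is the norm of $L^2(\R^2)$. We
write $\nabla\times\m=\ein_1\times\del_1\m+\ein_2\times\del_2\m$ and
\[
u=\tfrac12(1-m_3)=\tfrac14|\m-\ein_3|^2\in[0,1],\qquad\text{so that}\qquad
V(\m)=\int u^{p/2}\ge\int u^2 .
\]
We use three classical facts.
\begin{enumerate}
\item[(A)] Let $\n$ be a smooth proper map from an open set $U\subset\R^2$ to a connected
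open set $G\subset\St$. The number of preimages of a regular value, counted with the sign
of $\omega(\n)$, is an integer $d$ independent of that value \cite{OR}. If
$\omega(\n)\in L^1(U)$, the area formula gives $\int_U\omega(\n)=d\,|G|$.
\item[(B)] If $\m\in H^1_{\rm loc}(\R^2;\St)$ is a weak solution of
$-\Delta\m=|\nabla\m|^2\m+\vf$ with $\vf\in L^2_{\rm loc}$, then $\m$ is continuous
\cite{Hel,Mos}.
\item[(C)] If $\m\in H^1_{\rm loc}(\R^2;\St)$ has $D(\m)=4\pi$ and $Q(\m)=-1$, then
$\m=\Phi\circ\xi$ for a M\"obius transformation $\xi$; see \cite[Lemma~A.1]{BC85}. If also
$V(\m)<\infty$, then $\xi(\infty)=\infty$, that is, $\m\in\mathcal C$.
\end{enumerate}
Facts (B) and (C) play the same role in \cite{DM}. They are not needed for the compactness
result or for the attainment of the infimum.

\section{Energy bounds}\label{sec:bounds}

To $\m\in\M$ we associate the tangent fields
\begin{gather*}
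\va=\tfrac12(\del_1\m+\m\times\del_2\m),\qquad
\vb=\tfrac12(\del_1\m-\m\times\del_2\m),\\
\vt=\tfrac14\bigl(\ein_1\times\m+\m\times(\ein_2\times\m)\bigr)
=\tfrac14(\ein_1\times\m+\ein_2-m_2\m).
\end{gather*}
Equation \eqref{eq:bog} then reads $\va=\vt$. We abbreviate $F=E_{1/4}$, so that
\begin{equation}\label{eq:convex}
E_\eps=(1-4\eps)D+4\eps F .
\end{equation}

\begin{lemma}[Energy identity]\label{lem:identity}
For $\m\in\M$ we have, almost everywhere,
\begin{equation}\label{eq:pointwise}
\begin{gathered}
\tfrac12|\nabla\m|^2=|\va|^2+|\vb|^2,\qquad \omega(\m)=|\vb|^2-|\va|^2,\\
|\vt|=\tfrac12u,\qquad (\m-\ein_3)\cdot\nabla\times\m=-8\,\va\cdot\vt .
\end{gathered}
\end{equation}
Consequently
\begin{equation}\label{eq:F}
F(\m)=\|\vb\|^2+\|\va-\vt\|^2+\frac14\int\bigl(u^{p/2}-u^2\bigr),
\end{equation}
where each term is nonnegative. If $Q(\m)=-1$, then $D(\m)=4\pi+2\|\vb\|^2$ and
\begin{equation}\label{eq:excess}
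E_\eps(\m)=4\pi(1-4\eps)+2(1-4\eps)\|\vb\|^2+4\eps F(\m).
\end{equation}
\end{lemma}

\begin{lemma}[Upper bound]\label{lem:upper}
Let $\eps>0$, and let $I_\eps$ be the infimum of $E_\eps$ over $\{\m\in\M:Q(\m)=-1\}$.
Then $I_\eps<4\pi$. For $p>2$ and $\m=\Phi((\,\cdot-z_0)/\lambda)\in\mathcal C$,
\begin{equation}\label{eq:onC}
H(\m)+V(\m)=\frac{2\pi}{p-2}\,\bigl|\lambda-2(p-2)\bigr|^2-8\pi(p-2),
\end{equation}
so that $I_\eps\le E_\eps(\m_*)=4\pi(1-2(p-2)\eps)$. For $p=2$,
\[
I_\eps\le4\pi-(16\pi+o(1))\frac{\eps}{|\ln\eps|}\qquad\text{as }\eps\to0 .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:identity}]
Since $\del_i\m\perp\m$, we have $|\m\times\del_2\m|=|\del_2\m|$. Together with
$\del_1\m\cdot(\m\times\del_2\m)=-\omega(\m)$, this gives the first line of
\eqref{eq:pointwise}. Next,
$|4\vt|^2=(1-m_1^2)+(1-m_2^2)-2m_3=(1-m_3)^2$. The last formula is the sum of
\begin{align*}
\del_1\m\cdot4\vt&=\del_1m_2-\m\cdot(\ein_1\times\del_1\m),\\
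(\m\times\del_2\m)\cdot4\vt&=-\del_2m_1-\m\cdot(\ein_2\times\del_2\m).
\end{align*}
Thus the density of $F$ is $|\va|^2+|\vb|^2-2\va\cdot\vt+\frac14u^{p/2}$, which yields
\eqref{eq:F}. If $Q(\m)=-1$, then $\|\va\|^2=\|\vb\|^2+4\pi$, and \eqref{eq:excess}
follows from \eqref{eq:convex}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
The map $\Phi$ is conformal, with $|\del_1\Phi|=2/(1+|x|^2)$ and
$\del_1\Phi=\Phi\times\del_2\Phi$. Moreover
\[
\del_1\Phi=\frac{\bigl(4x_1x_2,\;2(1+|x|^2)-4x_1^2,\;4x_1\bigr)}{(1+|x|^2)^2}=4\vt(\Phi).
\]
For $\m=\Phi\circ\xi$ with smooth $\xi\colon\C\to\C$, the chain rule therefore gives
\begin{equation}\label{eq:stereo}
\va=d\Phi(\del_z\xi),\qquad\vb=d\Phi(\del_{\bar z}\xi),\qquad\vt=d\Phi(\tfrac14),\qquad
u=\frac1{1+|\xi|^2}.
\end{equation}
Here $d\Phi$ is taken at $\xi$ and multiplies lengths by $2u$. If $\xi$ is an
orientation-preserving diffeomorphism of $\C$ and $\m\in\M$, then $Q(\m)=-1$, and
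Lemma~\ref{lem:identity} shows that
\[
D(\m)=4\pi+8\int u^2|\del_{\bar z}\xi|^2,\qquad H(\m)=-8\int u^2\re\del_z\xi .
\]

For $p>2$ and $\xi=(z-z_0)/\lambda$ we find $D=4\pi$, $H=-8\pi\re\lambda$ and
$V=2\pi|\lambda|^2/(p-2)$. This proves \eqref{eq:onC}.

For $p=2$ take $\xi=z(1+|z|^2/R^2)$; a profile of this form also serves as a barrier in
\cite{Duan}. Then $\del_z\xi\ge1$ and $\del_{\bar z}\xi=z^2/R^2$. From $u\le|\xi|^{-2}$
and $u\le(1+|z|^2)^{-1}$ we get
\begin{align*}
D-4\pi&\le\frac8{R^4}\int\Bigl(1+\frac{|z|^2}{R^2}\Bigr)^{-4}=\frac{8\pi}{3R^2},\\
V&\le\int_{|z|<R}\frac1{1+|z|^2}+\int_{|z|>R}\frac{R^4}{|z|^6}=\pi\ln(1+R^2)+\frac\pi2 .
\end{align*}
Also $-H\ge8\int u^2$, which tends to $8\pi$ as $R\to\infty$ by monotone convergence. The
dilated map $\m(\cdot/\lambda)$ has energy $D+\eps(\lambda H+\lambda^2V)$. With
$\lambda=-H/(2V)>0$ we obtain
\[
I_\eps\le D-\frac{\eps H^2}{4V}\le4\pi+\frac{8\pi}{3R^2}-\eps\,\frac{16\pi+o(1)}{\ln R^2}
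\qquad\text{as }R\to\infty,
\]
where $o(1)$ does not depend on $\eps$. For fixed $\eps$ and large $R$ this is less than
$4\pi$. The choice $R^2=|\ln\eps|^2/\eps$ gives the asymptotic bound.
\end{proof}

\section{Compactness and proofs of Theorems~\ref{thm:1} and~\ref{thm:2}}\label{sec:compact}

Both theorems follow from a statement in which $\eps$ does not appear. Subscripts on
$\va$, $\vb$, $\vt$ and $u$ refer to the corresponding map.

\begin{proposition}\label{prop:compact}
Let $2\le p\le4$, and let $\m_k\in\M$ satisfy $Q(\m_k)=-1$ and $F(\m_k)\le c<4\pi$. Then
$D(\m_k)+V(\m_k)$ is bounded. After translations and passage to a subsequence, there is
$\m\in\M$ such that $\m_k\to\m$ almost everywhere,
$\nabla\m_k\rightharpoonup\nabla\m$ and $\vt_k\rightharpoonup\vt$ in $L^2(\R^2)$, and
\[
Q(\m)=-1,\qquad F(\m)\le\liminf_{k\to\infty}F(\m_k).
\]
\end{proposition}

We first draw the consequences.

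\begin{proof}[Proof of Theorem~\ref{thm:1}]
\step{1}{Existence}
By Lemma~\ref{lem:upper} there is a minimizing sequence with
$E_\eps(\m_k)\le4\pi-\gamma$ for some $\gamma>0$. By \eqref{eq:excess},
$F(\m_k)\le4\pi-\gamma/(4\eps)$. The limit given by Proposition~\ref{prop:compact} has
degree $-1$. It is a minimizer by \eqref{eq:convex}, because both $D$ and $F$ are lower
semicontinuous along the subsequence. The lower bound in \eqref{eq:bounds} follows from
\eqref{eq:excess}, and the upper bounds from Lemma~\ref{lem:upper}.

\step{2}{Continuity}
Let $\m$ be a minimizer and $\vp\in C_0^\infty(\R^2;\R^3)$. The degree of
$(\m+s\vp)/|\m+s\vp|$ is an integer depending continuously on $s$, so it is $-1$ for small
$|s|$. Differentiating the energy at $s=0$ gives $-\Delta\m=|\nabla\m|^2\m+\vf$, where
$\vf$ is the tangential part of
\[
-\eps\bigl(2\nabla\times\m+p\,2^{-p}|\m-\ein_3|^{p-2}(\m-\ein_3)\bigr)\in L^2_{\rm loc}.
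\]
By (B), $\m$ is continuous.

\step{3}{The case $p=4$}
Now the two bounds in \eqref{eq:bounds} coincide. By \eqref{eq:F} and \eqref{eq:excess}
with $\eps<\frac14$, a map of degree $-1$ is a minimizer if and only if $\vb=0$ and
$\va=\vt$. By (C) and \eqref{eq:stereo}, the first condition means
$\m=\Phi((\,\cdot-z_0)/\lambda)\in\mathcal C$. The second is \eqref{eq:bog}, and it then
means $\lambda=4$.
\end{proof}

For $p=4$ and $\xi=z/4+\bar z/8$, the map $\Phi\circ\xi\in\M$ has degree $-1$. By
\eqref{eq:stereo} it solves \eqref{eq:bog} but has $\vb\ne0$. It is therefore not a
minimizer for $\eps<\frac14$.

\begin{proof}[Proof of Theorem~\ref{thm:2}]
\step{1}{Proof of part (1)}
By \eqref{eq:excess},
\[
2(1-4\eps)\|\vb_\eps\|^2+4\eps F(\m_\eps)\le(16\pi-C_0)\,\eps .
\]
Hence $F(\m_\eps)\le4\pi-C_0/4$ and $D(\m_\eps)=4\pi+2\|\vb_\eps\|^2\to4\pi$. Along a
subsequence and after translations, Proposition~\ref{prop:compact} provides a limit
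$\m_0\in\M$ of degree $-1$. Since $D(\m_0)\ge4\pi=\lim D(\m_\eps)$, the gradients converge
strongly and $D(\m_0)=4\pi$. By (C), $\m_0\in\mathcal C$. The functions $u_\eps$ are
bounded in $L^{p/2}$ and converge almost everywhere to $u_0$. As $p/2>1$, they converge
weakly in $L^{p/2}$.

\step{2}{Proof of part (2)}
The assertion about the minimum over $\mathcal C$ follows from \eqref{eq:onC}. Along a
subsequence as in Step~1, we have $\va_\eps\to\va_0$ strongly and
$\vt_\eps\rightharpoonup\vt_0$ weakly in $L^2$. So $H(\m_\eps)\to H(\m_0)$ by
\eqref{eq:pointwise}. Fatou's lemma and $D(\m_\eps)\ge4\pi$ give
\[
\mu\le(H+V)(\m_0)\le(H+V)(\m_\eps)+o(1)\le\frac{E_\eps(\m_\eps)-4\pi}{\eps}+o(1)
\le\mu+o(1).
\]
Thus $\m_0$ is a translate of $\m_*$, the quotient tends to $\mu$, and
$V(\m_\eps)\to V(\m_0)$. The last limit says that the $L^{p/2}$ norms of $u_\eps$
converge to that of $u_0$, so $u_\eps\to u_0$ strongly in $L^{p/2}$. Every sequence
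$\eps\to0$ has a subsequence with these properties, which proves the claim for the whole
family.
\end{proof}

The proof of Proposition~\ref{prop:compact} uses the following lemma to choose the
translations.

\begin{lemma}[Localization of the degree]\label{lem:square}
Let $\m\in\M$ with $Q(\m)<0$, and let $0<\delta<\frac12$. Then there is a square $K$,
parallel to the axes and of side $\delta^{-2}\sqrt{D(\m)V(\m)}$, such that
\[
\int_K|\va|^2\ge4\pi(1-2\delta).
\]
\end{lemma}

\begin{proof}
Assume first that $\m$ is smooth and tends to $\ein_3$ at infinity. The set
$G=\{y\in\St:y_3<1-2\delta\}$ has area $4\pi(1-\delta)$, and $\m^{-1}(G)=\{u>\delta\}$.
The map $\m$ is proper over $\St\setminus\{\ein_3\}$. By (A), a regular value $y\in G$ has
finitely many preimages, whose signs add up to $Q(\m)<0$. So there is a connected
component $U$ of $\{u>\delta\}$ in which these signs add up to at most $-1$. Since $U$ is
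relatively closed in $\m^{-1}(G)$, the map $\m\colon U\to G$ is proper. Now
\eqref{eq:pointwise} and (A) give
\[
\int_U|\va|^2\ge-\int_U\omega(\m)\ge4\pi(1-\delta).
\]
Because $U$ is connected, its projection to the $x_1$-axis is an interval $J$. On each
vertical line over $J$, the function $u^2$ exceeds $\delta^2$ somewhere and tends to $0$
at both ends. Hence
\[
2\delta^2|J|\le\int|\del_2(u^2)|\le\int u\,|\nabla\m|\le\sqrt{2D(\m)V(\m)}.
\]
The same holds for the other projection. So $U$ lies in a square of side
$\delta^{-2}\sqrt{D(\m)V(\m)/2}$.

For general $\m$, note that $D(\m)V(\m)>0$. Lemma~\ref{lem:smooth} provides a smooth
$\n\in\M$, tending to $\ein_3$ at infinity, such that $Q(\n)=Q(\m)$,
$D(\n)V(\n)\le2D(\m)V(\m)$ and $\int\bigl||\va(\n)|^2-|\va(\m)|^2\bigr|\le4\pi\delta$.
The first part, applied to $\n$, gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compact}]
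\step{1}{Bounds and weak limit}
By \eqref{eq:F} and $Q(\m_k)=-1$,
\[
\|\vb_k\|^2\le c,\qquad\|\va_k\|^2\le c+4\pi,\qquad\|\vt_k\|\le\|\va_k\|+\sqrt c,\qquad
V(\m_k)\le4\|\vt_k\|^2+4c .
\]
So $D(\m_k)+V(\m_k)$ is bounded. Fix $\delta>0$ with $c<4\pi(1-2\delta)$. By
Lemma~\ref{lem:square}, after translations there is one square $K$ with
\begin{equation}\label{eq:K}
\int_K|\va_k|^2\ge4\pi(1-2\delta)\qquad\text{for all }k .
\end{equation}
By Rellich's theorem and Fatou's lemma, a subsequence converges almost everywhere to some
$\m\in\M$, with $\nabla\m_k\rightharpoonup\nabla\m$ in $L^2(\R^2)$. Since $|\m_k|=1$, the
fields $\va_k$, $\vb_k$, $\vt_k$ converge weakly in $L^2(\R^2)$ to $\va$, $\vb$, $\vt$,
and $\vt_k\to\vt$ strongly in $L^2(K)$. Each term in \eqref{eq:F} is lower semicontinuous
under this convergence, the last one by Fatou's lemma. Hence
$F(\m)\le\liminf F(\m_k)$.

\step{2}{The degree of the limit}
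By \eqref{eq:F} and \eqref{eq:K},
\[
\|\vb_k\|^2+\int_K\bigl(|\va_k-\vt_k|^2-|\va_k|^2\bigr)\le c-4\pi(1-2\delta)<0 .
\]
The integrand equals $|\vt_k|^2-2\va_k\cdot\vt_k$, so the integral passes to the limit.
We obtain
\[
\|\vb\|^2+\int_K|\va-\vt|^2<\int_K|\va|^2 .
\]
In particular $\|\vb\|^2<\|\va\|^2\le c+4\pi<8\pi$. Therefore
$-4\pi Q(\m)=\|\va\|^2-\|\vb\|^2$ lies strictly between $0$ and $8\pi$, and $Q(\m)=-1$.
\end{proof}

\appendix
\section{Smooth approximation}

For completeness we include the mollification argument of Schoen and Uhlenbeck \cite{SU}.
Since we do not need compact support, no cut-off is involved.

\begin{lemma}\label{lem:smooth}
For $\m\in\M$ there are smooth maps $\n_r\in\M$, tending to $\ein_3$ at infinity, such
that $\n_r-\m\to0$ in $L^p$ and almost everywhere, and $\nabla\n_r\to\nabla\m$ in $L^2$,
as $r\to0$. In particular $D(\n_r)\to D(\m)$, $V(\n_r)\to V(\m)$ and
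$\va(\n_r)\to\va(\m)$ in $L^2$, and $Q(\m)=Q(\n_r)\in\Z$ for small $r$.
\end{lemma}

\begin{proof}
Let $\m^r$ be a standard mollification of $\m$ at scale $r$. By Poincar\'e's inequality,
$1-|\m^r(x)|\le C\|\nabla\m\|_{L^2(B_r(x))}$, which tends to $0$ uniformly in $x$. So
$\n_r=\m^r/|\m^r|$ is smooth for small $r$. The function $\m^r-\ein_3$ is Lipschitz and
belongs to $L^p$, hence it tends to $0$ at infinity. The inequality
$|\n_r-\m|\le2|\m^r-\m|$ gives convergence in $L^p$ and almost everywhere. The chain rule
and dominated convergence give $\nabla\n_r\to\nabla\m$ in $L^2$. It follows that
$\va(\n_r)\to\va(\m)$ and $\vb(\n_r)\to\vb(\m)$ in $L^2$, so $Q(\n_r)\to Q(\m)$. Finally,
$Q(\n_r)\in\Z$ by (A) with $G=\St\setminus\{\ein_3\}$, because $\nabla\n_r=0$ almost
everywhere on $\{\n_r=\ein_3\}$.
\end{proof}

\end{document}
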